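\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\eps{\varepsilon}

\title{\bf Sharp gradient estimates for SDEs\\ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(P_t)$ be the transition semigroup of an SDE in $\R^d$ with multiplicative noise, ellipticity constant $\nu$, and $C^1$-coefficients whose derivatives are controlled by a function $V$ of polynomial or exponential growth. Da Prato and Priola bounded $\sqrt t\,|DP_t\varphi|$ by a multiple of $V^2\|\varphi\|_\infty$. Under weaker assumptions we prove that
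$$
|DP_t\varphi(x)|\le \sqrt{\tfrac{2}{\pi\nu}}\,\big(\tfrac1t+V(x)+C\big)^{1/2}\|\varphi\|_\infty,\qquad t>0,\ x\in\R^d .
$$
For $d\ge2$ both the weight $\sqrt V$ and the constant $\sqrt{2/\pi}$ are optimal. With a larger constant, the estimate also holds without their Lyapunov condition. For $d=1$ we show that the optimal weight in their setting is $1+|x|+(1+|x|)^{1/3}V^{1/6}(x)$. The upper bounds follow from maximum principles in two space variables, and the lower bounds from examples with additive noise.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H10, 47D07, 35K10, 35B45.

\section{Introduction and main results}

Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^d$ be of class $C^1$, and let $W$ be a standard Brownian motion in $\R^d$. The equation
\begin{equation}\label{sde}
dX(t)=b(X(t))dt+\sigma(X(t))dW(t),\qquad X(0)=x,
\end{equation}
has a unique solution $X(t,x)$ up to an explosion time $\mathfrak e$. We study the semigroup
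$$
P_t\varphi(x)=\E\big[\varphi(X(t,x))1_{\{t<\mathfrak e\}}\big],\qquad \varphi\in B_b(\R^d),
$$
associated with $\cL=\frac12 Tr(aD^2)+\langle b,D\rangle$, where $a=\sigma\sigma^*$. Our aim is to find the size of
$$
G(t,x)=\sup\{|DP_t\varphi(x)|\;:\;\|\varphi\|_\infty\le1\}.
$$
Denote the columns of $\sigma$ by $\sigma_i$. For a non-degenerate equation with a Lyapunov function, the monotonicity condition
\begin{equation}\label{mono}
2\langle Db(x)h,h\rangle+\sum_{i=1}^d|D\sigma_i(x)h|^2\le K_0|h|^2,\qquad x,h\in\R^d,
\end{equation}
is known to make $\sqrt t\,G(t,x)$ bounded on $(0,1]\times\R^d$; see \cite{PW,PP} and their references. Da Prato and Priola \cite{DP} showed that this can fail without \eqref{mono}, and introduced the following setting.

\begin{Hypothesis}\label{h1}
For some $\gamma\in[1/2,1]$, $c_0\ge1$ and $M_0>0$ put
\begin{equation}\label{V}
V(x)=f(1+|x|^2),\qquad f(s)=M_0\exp\Big(c_0\int_1^s r^{-\gamma}dr\Big).
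\end{equation}
There are $L,\nu>0$ such that, for all $x\in\R^d$ and $|h|=1$,

\smallskip\noindent
{\rm(H1)} \ $2\langle b(x),x\rangle+Tr(a(x))+8c_0(1+|x|^2)^{-\gamma}\langle a(x)x,x\rangle\le L(1+|x|^2)^\gamma$;

\smallskip\noindent
{\rm(H2)} \ $2|Db(x)h|+\sum_{i}|D\sigma_i(x)h|^2\le V(x)$;

\smallskip\noindent
{\rm(H3)} \ $\langle a(x)h,h\rangle\ge\nu$.
\end{Hypothesis}

The main theorem of \cite{DP} states that, under Hypothesis \ref{h1},
\begin{equation}\label{weight}
\sqrt t\,G(t,x)\le c\,w(x),\qquad t\in(0,1],\ x\in\R^d,
\end{equation}
with $w=V^2$. The proof uses a Feynman--Kac semigroup. Cheng and Lin \cite{CL} recently developed this method on manifolds with boundary; their bound also contains a product of two factors, which correspond to $V$ and $|DV|$.

Local methods give other weights. Xia, Xie and Zhang \cite{XXZ} bound $G$ by local norms of the coefficients, which may be singular. Their estimate depends on $d$ and on the ratio of the eigenvalues of $a$. For $\sigma=I$ it gives the weight $1+\sup_{B(x,1)}|b|$, which under Hypothesis \ref{h1} can be of order $V$ or larger. For $\sigma=I$ the order $\sqrt V$, with a non-sharp constant, can be extracted from the localized Bismut formula of Thalmaier and Wang \cite{TW}. For variable $\sigma$ the estimates of \cite{TW} involve the curvature of the metric $a^{-1}$, and hence second derivatives of $\sigma$.

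We determine the optimal weight in \eqref{weight} for all $d$, $\gamma$ and $c_0$, and the optimal leading constant for $d\ge2$. The basic estimate holds under the following more general assumption, in which $V$ need not have the form \eqref{V} and the condition on the derivatives is one-sided.

\begin{Hypothesis}\label{h2}
Condition {\rm(H3)} holds, and $V:\R^d\to(0,\infty)$ is a $C^2$-function tending to $\infty$ at infinity such that:

\smallskip\noindent
{\rm(A1)} \ $2\langle Db(x)h,h\rangle+\sum_i|D\sigma_i(x)h|^2\le V(x)|h|^2$ for all $x,h\in\R^d$;

\smallskip\noindent
{\rm(A2)} \ for some $p\ge2$ and $\lambda,\kappa\ge0$ the function $U=V^p$ satisfies
$$
\cL U\le p(\lambda+\kappa V)U,\qquad 0\le\nu D^2U\le p(\lambda+\kappa V)U\,I .
$$
\end{Hypothesis}

When $\kappa>0$ explosion is not excluded. For $t,K>0$ and $\rho\ge0$ define
$$
\theta(t,K)=\frac{K}{1-e^{-tK}},\qquad \psi(\rho)=\sqrt{\frac2\pi}\int_0^\rho e^{-s^2/2}ds,
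$$
and note that $\max(K,1/t)\le\theta(t,K)\le K+1/t$.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{h2}, and set
$$
K(x,y)=(1+6\kappa)\Big(\frac{V^p(x)+V^p(y)}2\Big)^{1/p}+3\lambda .
$$
Then, for all $\varphi\in B_b(\R^d)$, $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{tv}
|P_t\varphi(x)-P_t\varphi(y)|\le2\,\psi\Big(\frac{|x-y|}{2\sqrt\nu}\sqrt{\theta(t,K(x,y))}\Big)\|\varphi\|_\infty .
\end{equation}
In particular,
\begin{equation}\label{grad}
G(t,x)^2\le\frac{2}{\pi\nu}\,\theta\big(t,(1+6\kappa)V(x)+3\lambda\big).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $V$ be given by \eqref{V}.

\noindent{\rm(i)} Let $\gamma\in[1/2,1]$ and $c_0\ge1$. Assume {\rm(H1)}, {\rm(H3)} and {\rm(A1)}, the last being weaker than {\rm(H2)}. With $\lambda=\max(c_0L,10c_0^2\nu)$ we have, for all $t>0$ and $x\in\R^d$,
$$
G(t,x)^2\le\frac{2}{\pi\nu}\,\theta(t,V(x)+3\lambda)\le\frac2{\pi\nu}\Big(\frac1t+V(x)+3\lambda\Big).
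$$
{\rm(ii)} Let $\gamma\in[0,1]$ and $c_0>0$, and assume only {\rm(H2)} and {\rm(H3)}. Then
$$
G(t,x)\le C\big(t^{-1/2}+\sqrt{V(x)}\,\big),\qquad t>0,\ x\in\R^d,
$$
where $C$ depends only on $\gamma,c_0,M_0,\nu,|b(0)|$ and $\|\sigma(0)\|$.
\end{Corollary}

For $d\ge2$ the first bound in (i) is attained asymptotically, uniformly in time.

\begin{Theorem}\label{sharp}
Let $d\ge2$ and fix $\gamma\in[1/2,1]$, $c_0\ge1$, $M_0>0$. There is a drift $b$ such that Hypothesis \ref{h1} holds with $\sigma=I$, $\nu=1$ and some $L$, and
$$
\lim_{R\to\infty}\frac{G(t,Re_1)^2}{\theta(t,V(Re_1))}=\frac2\pi\qquad\text{uniformly in }t\in(0,1].
$$
\end{Theorem}

On the line, (H1) bounds the outward drift and there is no tangential direction. This changes the answer.

\begin{Theorem}\label{one}
Let $d=1$ and $w_1(x)=1+|x|+(1+|x|)^{1/3}V^{1/6}(x)$, with $V$ as in \eqref{V}.

\noindent{\rm(i)} Under Hypothesis \ref{h1} there is $C=C(\gamma,c_0,M_0,L,\nu)$ such that
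\begin{equation}\label{34}
G(t,x)\le C\big(1+|x|+(1+|x|)^{1/2}\,t^{-3/4}\big),\qquad t\in(0,1],\ x\in\R,
\end{equation}
and \eqref{weight} holds with $w=w_1$.

\noindent{\rm(ii)} For all $\gamma\in[1/2,1]$, $c_0\ge1$ and $M_0>0$ there is a drift $b$ such that Hypothesis \ref{h1} holds with $\sigma=1$, $\nu=1$ and some $L$, and
$$
\limsup_{x\to\infty}\ \sup_{t\in(0,1]}\frac{\sqrt t\,G(t,x)}{w_1(x)}>0 .
$$
\end{Theorem}

\begin{Remark}{\em
If $\gamma=1$, then $V$ is of order $|x|^{2c_0}$ and the weight of \cite{DP} is of order $|x|^{4c_0}$. The optimal exponent is $c_0$ for $d\ge2$, and $\max\{1,(1+c_0)/3\}$ for $d=1$. If $\gamma=1/2$, the weight $e^{4c_0|x|}$ of \cite{DP} becomes $e^{c_0|x|}$ for $d\ge2$, and $(1+|x|)^{1/3}e^{c_0|x|/3}$ for $d=1$. We do not claim that the numbers $3$ and $6$ in Theorem \ref{main} are optimal, and for $d=1$ we determine only the order of the weight.}
\end{Remark}

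\begin{Remark}{\em
Suppose that (H3) holds, that \eqref{mono} holds with $K_0>0$, and that $2\langle b(x),x\rangle+Tr(a(x))\le L(1+|x|^2)$. Apply Theorem \ref{main} with $V=K_0(1+|x|^2)^{1/p}$, $\kappa=0$ and $\lambda=\max(L,2\nu)/p$, and let $p\to\infty$. This gives \eqref{tv} with $K\equiv K_0$, which is an equality for $b(x)=K_0x/2$, $\sigma=\sqrt\nu I$ and a suitable $\varphi$. For additive noise this special case is classical; cf.\ \cite{LR,BL}.}
\end{Remark}

We prove Theorem \ref{main} by doubling the variables, as in Ishii--Lions \cite{IL} and Porretta--Priola \cite{PP}. This is the analytic form of coupling by reflection \cite{LR,ChLi,PW}. Comparing a modulus of continuity with a one-dimensional solution, here the error function, is an idea used for sharp estimates by Andrews and Clutterbuck \cite{AC}. Two features are specific to our argument. The variance of the error function depends on the position through $V$. Moreover, we use two different reflections, according to the distance between the points, so that the multiplicative noise causes no loss in the constant.

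We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $e_1,\dots,e_d$ for the canonical basis. The spaces $B_b(\R^d)$ and $C_b(\R^d)$ consist of the bounded Borel and the bounded continuous functions. The letters $C,c$ denote positive constants that may vary.

\section{Preliminary estimates for the weight}

We use the following facts from \cite[Section 4]{MPW}, valid for locally H\"older coefficients and locally uniformly elliptic $a$. The operator $P_t$ has a density for $t>0$. For $\varphi\in C_b(\R^d)$, the function $u(t,x)=P_t\varphi(x)$ is continuous on $[0,\infty)\times\R^d$, is of class $C^{1,2}$ for $t>0$, and solves $\partial_tu=\cL u$.

If $\varphi_n\in C_b(\R^d)$ converge boundedly and a.e.\ to $\varphi\in B_b(\R^d)$, then $P_t\varphi_n\to P_t\varphi$ pointwise. By the interior Schauder estimates the convergence holds in $C^1_{loc}$. Hence it suffices to prove upper bounds for $\varphi\in C_b(\R^d)$, and $G$ is the same for the two classes of test functions.

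Replacing $X$ by $X/\sqrt\nu$ and $V$ by $V(\sqrt\nu\,\cdot)$ reduces Theorem \ref{main} to the case $\nu=1$. In this section and the next we assume Hypothesis \ref{h2} with $\nu=1$. For $x\ne y$ we write
\begin{gather*}
r=|x-y|,\qquad e=\frac{x-y}r,\qquad \Delta=\sigma(x)-\sigma(y),\\
\bar U=\tfrac12(U(x)+U(y)),\qquad \bar V=\bar U^{1/p},\qquad \omega=\lambda+2\kappa\bar V .
\end{gather*}
Thus $K(x,y)=\bar V+3\omega$. We put $\Theta=\Theta(t,x,y)=\theta(t,K(x,y))$.

\begin{Lemma}\label{seg}
For all $x\neq y$,
\begin{gather}
2\langle b(x)-b(y),x-y\rangle+\|\Delta\|^2\le\bar Vr^2,\label{s1}\\
\tfrac12(\cL U(x)+\cL U(y))\le p\,\omega\bar U,\label{s2}\\
0\le\langle DU(x)-DU(y),e\rangle\le p\,\omega\bar Ur,\qquad |DU(x)+DU(y)|\le2\sqrt{2p\omega}\;\bar U.\label{s3}
\end{gather}
\end{Lemma}

\begin{proof}
Let $z_s=sx+(1-s)y$. By convexity, $\int_0^1U(z_s)ds\le\bar U$ and $U(z_s)\le2\bar U$. The second inequality gives $\lambda+\kappa V(z_s)\le\omega$. By (A1) and Jensen's inequality, the left side of \eqref{s1} is at most $r^2\int_0^1V(z_s)ds\le\bar Vr^2$. Estimate \eqref{s2} and the first part of \eqref{s3} follow from (A2).

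For the second part of \eqref{s3} it is enough to show that
$$
|DU(z)|^2\le2p(\lambda+\kappa V(z))U^2(z),\qquad z\in\R^d.
$$
Suppose $DU(z)\ne0$. Let $j(s)=U(z-sDU(z)/|DU(z)|)$, and let $s_1$ be the first positive zero of $j'$, which exists because $U\to\infty$. On $[0,s_1]$ we have $j\le U(z)$, and so $j''\le m:=p(\lambda+\kappa V(z))U(z)$. Therefore
$$
\tfrac12|DU(z)|^2=\int_0^{s_1}|j'|\,j''ds\le m\int_0^{s_1}|j'|ds\le mU(z).\qedhere
$$
\end{proof}

\begin{Lemma}\label{theta}
We have $\partial_t\Theta=\Theta(K-\Theta)$. As a function of $\bar U$, $\Theta$ is increasing and concave, and $\bar U\partial_{\bar U}\Theta\le\Theta/p$. The vectors $\beta_x=\frac12D_x\log\Theta$ and $\beta_y=\frac12D_y\log\Theta$ satisfy
\begin{equation}\label{beta}
0\le\langle\beta_x-\beta_y,e\rangle\le\tfrac14\omega r,\qquad|\beta_x+\beta_y|\le\tfrac12\sqrt\omega .
\end{equation}
\end{Lemma}

\begin{proof}
The first identity is a direct computation. The partial fraction expansion of $\coth$ gives
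$$
\theta(t,K)=\frac K2+\frac1t+\sum_{n\ge1}\frac{2tK^2}{t^2K^2+4\pi^2n^2},
$$
so $\theta$ is increasing and concave in $K^2$. Since $p\ge2$, the function $K^2=((1+6\kappa)\bar U^{1/p}+3\lambda)^2$ is increasing and concave in $\bar U$. Hence the same is true of $\Theta$.

As $\theta/K$ decreases in $K$, we have $K\partial_K\theta\le\theta$. Together with $\bar U\partial_{\bar U}K\le K/p$, this gives $\bar U\partial_{\bar U}\Theta\le\Theta/p$. Finally, $\beta_x$ and $\beta_y$ are obtained by multiplying $DU(x)$ and $DU(y)$ by the same number $\partial_{\bar U}\Theta/(4\Theta)\in[0,1/(4p\bar U)]$. So \eqref{beta} follows from \eqref{s3}.
\end{proof}

\section{A barrier in two space variables}

A {\it coupling at $(x,y)$} is a finite family of vectors $\xi_j=(\xi_j',\xi_j'')\in\R^{2d}$ with
$$
\sum_j\xi_j'\otimes\xi_j'=a(x),\qquad\sum_j\xi_j''\otimes\xi_j''=a(y).
$$
It acts on functions $F$ of class $C^2$ near $(x,y)$ by
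$$
\cA F=\langle b(x),D_xF\rangle+\langle b(y),D_yF\rangle+\tfrac12\sum_j\langle D^2F\,\xi_j,\xi_j\rangle,
$$
all terms being evaluated at $(x,y)$. If $F=F_1(x)+F_2(y)$, then $\cA F=\cL F_1(x)+\cL F_2(y)$. If $F$ has a local maximum at $(x,y)$, then $\cA F\le0$. The coupling is used only at one point, so no regularity in $(x,y)$ is required.

For $\eps\in(0,1)$ let $\psi_\eps(\rho)=c_\eps\int_0^\rho e^{-s^2/2-\eps s}ds$, with $c_\eps$ chosen so that $\psi_\eps(1/\eps)=1$. Then $\psi_\eps\to\psi$ as $\eps\to0$. Our barrier is
$$
\Phi(t,x,y)=2\psi_\eps(\rho),\qquad\rho=\tfrac12r\sqrt\Theta .
$$

\begin{Proposition}\label{barrier}
For every $t>0$ and $x\ne y$ there is a coupling at $(x,y)$ such that
$$
(\partial_t-\cA)\Phi\ge\eps\,\Theta\,\psi_\eps'(\rho).
$$
\end{Proposition}

\begin{proof}
{\it Step 1. A formula for an arbitrary coupling.} Let $\Pi=I-e\otimes e$ and
$$
A_j=\frac{\langle\xi_j'-\xi_j'',e\rangle}r,\qquad B_j=\langle\beta_x,\xi_j'\rangle+\langle\beta_y,\xi_j''\rangle,\qquad T_j=|\Pi(\xi_j'-\xi_j'')|^2 .
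$$
Here $A_j$ and $B_j$ are the derivatives of $\log r$ and $\frac12\log\Theta$ along $\xi_j$. By \eqref{s1},
$$
\cA\log r\le\frac{\bar V}2-\frac{\|\Delta\|^2}{2r^2}+\sum_j\Big(\frac{T_j}{2r^2}-\frac{A_j^2}2\Big).
$$
Lemma \ref{theta} and \eqref{s2} give $\cA\Theta\le\partial_{\bar U}\Theta\cdot\cA\bar U\le\omega\Theta$. Consequently
$$
(\cA-\partial_t)\tfrac12\log\Theta\le\frac\omega2-\sum_jB_j^2+\frac{\Theta-K}2 .
$$
Write $\Phi=g(\log\rho)$ and $\mu=\rho^2+\eps\rho$. Then $g'=2\rho\psi_\eps'(\rho)$ and $g''=(1-\mu)g'$. Since $K=\bar V+3\omega$, the chain rule yields
\begin{equation}\label{chain}
(\cA-\partial_t)\Phi\le2\rho\psi_\eps'(\rho)\Big(\frac\Theta2-\omega+Q\Big),\qquad Q=\frac{\sum_jT_j-\|\Delta\|^2}{2r^2}+\sum_jq_j,
\end{equation}
where
\begin{equation}\label{qj}
q_j=-\frac{A_j^2}2-B_j^2+\frac{1-\mu}2(A_j+B_j)^2\le(1-\mu)A_jB_j-\frac\mu2A_j^2 .
\end{equation}
Set $\Theta_\eps=4\mu/r^2=\Theta(1+\eps/\rho)$. By \eqref{chain}, it suffices to find a coupling with
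\begin{equation}\label{goal}
Q\le-\tfrac12\Theta_\eps+\omega .
\end{equation}

{\it Step 2. The case $\mu\ge1$.} For $z\in\{x,y\}$ let $n_z=\sigma(z)^{-1}e$. By (H3), $|n_z|\le1$, so we may define
$$
\tilde\sigma_z=\sigma(z)(I-n_z\otimes n_z)^{1/2}.
$$
Then $\tilde\sigma_z\tilde\sigma_z^*=a(z)-e\otimes e$. The square root differs from $I$ by a multiple of $n_z\otimes n_z$, and $\Pi\sigma(z)n_z=0$. Hence $\Pi\tilde\sigma_z=\Pi\sigma(z)$. Take
$$
\xi_0=(e,-e),\qquad\xi_j=(\tilde\sigma_xe_j,\tilde\sigma_ye_j),\quad j=1,\dots,d .
$$
Then $\sum_jT_j=\|\Pi\Delta\|^2\le\|\Delta\|^2$, and all the $q_j$ are nonpositive because $\mu\ge1$. Moreover $A_0=2/r$, and $B_0=\langle\beta_x-\beta_y,e\rangle\ge0$ by \eqref{beta}. Therefore $Q\le q_0\le-2\mu/r^2=-\Theta_\eps/2$.

\smallskip
{\it Step 3. The case $\mu<1$.} Choose a unit vector $v_1$ and $m\ge0$ such that
$$
\tfrac12(\sigma(x)+\sigma(y))v_1=me .
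$$
If the matrix on the left is singular, take $v_1$ in its kernel and $m=0$. Put $\delta=\Delta v_1$. All singular values of $\sigma(x)$ and $\sigma(y)$ are at least $1$, so the parallelogram identity gives
\begin{equation}\label{par}
4m^2+|\delta|^2=2|\sigma(x)v_1|^2+2|\sigma(y)v_1|^2\ge4 .
\end{equation}
Complete $v_1$ to an orthonormal basis $v_1,\dots,v_d$, and take
$$
\xi_1=(\sigma(x)v_1,-\sigma(y)v_1),\qquad\xi_j=(\sigma(x)v_j,\sigma(y)v_j),\quad j\ge2 .
$$
For $j\ge2$ we have $|\Delta v_j|^2=T_j+r^2A_j^2$, and therefore
$$
\frac{T_j-|\Delta v_j|^2}{2r^2}+q_j\le-A_j^2-B_j^2+\tfrac12(A_j+B_j)^2\le0 .
$$
Since $\xi_1=(me+\delta/2,-me+\delta/2)$, we have $T_1=0$, $A_1=2m/r$ and
$$
B_1=m\langle\beta_x-\beta_y,e\rangle+\tfrac12\langle\beta_x+\beta_y,\delta\rangle .
$$
By \eqref{beta},
$$
A_1B_1\le\frac{m^2\omega}2+\frac{m|\delta|\sqrt\omega}{2r}\le m^2\omega+\frac{|\delta|^2}{2r^2}.
$$
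Using \eqref{qj} we obtain
\begin{align*}
Q&\le-\frac{|\delta|^2}{2r^2}+(1-\mu)\Big(m^2\omega+\frac{|\delta|^2}{2r^2}\Big)-\frac{2\mu m^2}{r^2}\\
&\le m^2\omega-\tfrac18\Theta_\eps(4m^2+|\delta|^2)\le-\tfrac18(\Theta_\eps-2\omega)(4m^2+|\delta|^2).
\end{align*}
As $\Theta_\eps\ge K\ge3\omega$, inequality \eqref{goal} follows from \eqref{par}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=1$, $\varphi\in C_b(\R^d)$, $\|\varphi\|_\infty\le1$ and $u=P_t\varphi$. Fix $T>0$, $\eps\in(0,1)$ and $0<\eta<\eps\psi_\eps'(1/\eps)/p$. On $(0,T]\times\R^{2d}$ consider
$$
\Psi=u(t,x)-u(t,y)-\Phi(t,x,y)-\eta\log(\bar U/\min U).
$$
Suppose that the set $S=\{\Psi\ge c\}$ is nonempty for some $c>0$. It is bounded, since $U\to\infty$. On $S$ the distance $r$ is bounded away from $0$, since $u$ is uniformly continuous on bounded subsets of $[0,T]\times\R^d$. Also $\rho<1/\eps$ on $S$, since $|u|\le1$. As $\Theta\ge1/t$, it follows that $t$ is bounded away from $0$ on $S$.

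Thus $\Psi$ attains its maximum at a point with $t>0$, $x\ne y$ and $\rho<1/\eps$. At this point take the coupling of Proposition \ref{barrier}. By \eqref{s2}, $\cA\log\bar U\le p\omega\le p\Theta$. Since $u$ solves $\partial_tu=\cL u$ and $\psi_\eps'$ is decreasing,
$$
0\le(\partial_t-\cA)\Psi\le-\eps\Theta\psi_\eps'(1/\eps)+\eta p\Theta<0,
$$
a contradiction. Hence $\Psi\le0$. Letting $\eta\to0$ and then $\eps\to0$ gives \eqref{tv}. Dividing by $|x-y|$ and letting $y\to x$ gives \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $p\ge2$ with $q:=pc_0\ge1$. Write $s=1+|x|^2$ and $U=F(s)$, where $F=f^p$. For $\gamma\in[0,1]$,
$$
F'=qs^{-\gamma}F,\qquad0\le F''=q(qs^{-2\gamma}-\gamma s^{-\gamma-1})F\le q^2s^{-2\gamma}F .
$$
Therefore
\begin{gather}
\cL U\le qs^{-\gamma}\big[2\langle b,x\rangle+Tr(a)+2qs^{-\gamma}\langle ax,x\rangle\big]U,\label{LU}\\
0\le D^2U\le(2q+4q^2)s^{1-2\gamma}U\,I .\label{HU}
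\end{gather}

(i) Take $p=2$. Then (H1) and \eqref{LU} give $\cL U\le2c_0LU$, while \eqref{HU} gives $D^2U\le20c_0^2U\,I$. So (A2) holds with $\kappa=0$ and the stated $\lambda$.

(ii) Let $\alpha\in\{1/2,1\}$. The function $V^\alpha s^{\gamma-1/2}$ is bounded below by a positive constant. By l'H\^opital's rule,
$$
\int_0^{|x|}V^\alpha(re_1)dr\le CV^\alpha(x)s^{\gamma-1/2}.
$$
Integrating (H2) along the segment from $0$ to $x$, we obtain $|b|\le CVs^{\gamma-1/2}$ and $\|\sigma\|^2\le CVs^{2\gamma-1}$. The bracket in \eqref{LU} is then at most $CVs^\gamma$. Since also $s^{1-2\gamma}\le CV$, condition (A2) holds with $\lambda=0$ and some $\kappa$.
\end{proof}

\section{An example attaining the bound for $d\ge2$}

In this section we prove Theorem \ref{sharp}. Since $\theta(t,K)/K$ decreases in $K$, the upper limit is at most $2/\pi$ by Corollary \ref{cor}(i). We use the following consequences of \eqref{V} under Hypothesis \ref{h1}:
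\begin{equation}\label{Vfacts}
V(x)\ge M_0(1+|x|^2),\qquad|DV|\le2c_0V .
\end{equation}
Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\smallskip
{\it Step 1. The drift.} For $r\ge2$ let $A(r)=\frac12(1-r^{-1/4})V(re_1)$. By \eqref{Vfacts}, $A(r)\ge cr^2$ and $|A'|\le CA$. For a large $r_0$ define
$$
b(x)=g(x_1,x_2)e_2,\qquad g(r,y)=\vartheta(r-r_0)\frac{y}{1/A(r)+y^2/r},
$$
with $g=0$ for $r\le r_0$. For $r>r_0$ we have
$$
|\partial_yg|\le A,\qquad|g|+|\partial_rg|\le C\sqrt{rA}\le CAr^{-1/2}.
$$
So (H2) holds if $r_0$ is large. Since $\langle b(x),x\rangle\le|x|$ and $\gamma\ge1/2$, condition (H1) holds for some $L$.

Start the process at $Re_1+ye_2$, with $y>0$. Its second component $Y$ solves
$$
dY=g(R+W^1,Y)ds+dW^2 .
$$
Let $T_0$ be the first zero of $Y$, and let $\varphi(x)={\rm sgn}(x_2)$. As $g$ is odd in $y$, symmetry and the strong Markov property give $P_t\varphi(Re_1)=0$ and $P_t\varphi(Re_1+ye_2)=\P(T_0>t)$. Hence
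\begin{equation}\label{surv}
G(t,Re_1)\ge\lim_{y\downarrow0}y^{-1}\P(T_0>t).
\end{equation}

{\it Step 2. Lower bounds for the drift.} Fix $\eps\in(0,1/2)$. We choose four constants independent of $R$, in the following order:
\begin{itemize}
\item $\Gamma$ such that $\P(\sup_{s\le1}|W^1(s)|>\Gamma)\le\eps$;
\item $m>0$ such that $A(r)\ge mA(R)$ whenever $|r-R|\le\Gamma$ and $R$ is large;
\item $T$ such that $\frac2\pi\arctan(\sqrt m\,T)\ge1-\eps$;
\item $N$ such that $e^{2N}-1\ge T^2/\eps$.
\end{itemize}
Put $\alpha=(1-\eps)A(R)$, $\ell=T/\sqrt{A(R)}$ and $s_0=N/\alpha$. As $R\to\infty$ we have $s_0\to0$ and $A(R)\ell^2/R\to0$. So for large $R$ there is an event $E\in\sigma(W^1)$, with $\P(E)\ge1-2\eps$, on which
\begin{align}
g(R+W^1(s),z)&\ge\alpha z,&&s\le s_0,\ 0\le z\le\ell,\label{ga}\\
g(R+W^1(s),z)&\ge\frac{mA(R)z}{1+mA(R)z^2},&&s\le1,\ z\ge0.\label{gb}
\end{align}

{\it Step 3. The survival probability.} Condition on a path of $W^1$ in $E$, and let $y<\ell$ and $t\le1$. The diffusion whose drift is the right side of \eqref{gb} has scale function $\arctan(\sqrt{mA(R)}\,z)$. By comparison, once $Y$ has reached $\ell$, it avoids $0$ up to time $1$ with probability at least $1-\eps$.

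Let $\tilde Y$ solve $d\tilde Y=\alpha\tilde Yds+dW^2$ with $\tilde Y(0)=y$. Set $(s,z)=(t,0)$ if $t\le s_0$, and $(s,z)=(s_0,\ell)$ otherwise. Consider the event
$$
F=\{\tilde Y>0\text{ on }[0,s],\ \tilde Y(s)>z\}.
$$
By \eqref{ga}, $Y\ge\tilde Y$ up to time $s_0$, as long as $Y$ has not left $(0,\ell)$. Hence, on $F$, either $Y$ reaches $\ell$ by time $s$ and before $T_0$, or $T_0>t$. It follows that
$$
\P(T_0>t)\ge(1-2\eps)(1-\eps)\P(F).
$$
By reflection, $\P(F)=\P(\tilde Y(s)>z)-\P(\tilde Y(s)<-z)$. The variable $e^{-\alpha s}\tilde Y(s)$ is Gaussian, with mean $y$ and variance $1/\theta(s,2\alpha)$. Therefore, by the choice of $N$,
$$
\lim_{y\downarrow0}\frac{\P(F)}y=\sqrt{\tfrac2\pi\theta(s,2\alpha)}\,\exp\big(-\tfrac12z^2e^{-2\alpha s}\theta(s,2\alpha)\big)\ge e^{-\eps}\sqrt{\tfrac2\pi\theta(t,2\alpha)} .
$$
Finally,
$$
\theta(t,2\alpha)\ge\frac{2\alpha}{V(Re_1)}\,\theta(t,V(Re_1)),\qquad\frac{2\alpha}{V(Re_1)}\to1-\eps .
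$$
None of the choices above depends on $t$, and $\eps$ is arbitrary. So \eqref{surv} proves the theorem. \qed

\section{The optimal weight in dimension one}

We now prove Theorem \ref{one}. The exponent $3/4$ in \eqref{34} has the following origin. A strong inward drift which carries the process over a distance $\ell$ in time $t$ records its departure time with precision $t^{3/2}/\ell$. Near the starting point, this corresponds to the length $t^{3/4}/\ell^{1/2}$. Accordingly, we use a coordinate that measures travel time.

\subsection{Preliminaries}

Assume Hypothesis \ref{h1} with $d=1$. By (H1), $2xb(x)+a(x)\le L(1+x^2)$. In particular $b(1)\le L$ and $b(-1)\ge-L$. Together with (H2), this gives
\begin{equation}\label{loc}
|b|+a\le C\ \text{ on }[-2,2],\qquad b(y)+\frac{a(y)}{2(1+y)}\le C(1+y)\ \text{ for }y\ge0 .
\end{equation}
By symmetry it suffices to prove \eqref{34} at a point $(t_0,x_0)$ with $t_0\in(0,1]$ and $x_0\ge0$. Put
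$$
\ell=1+x_0,\qquad\Lambda=\ell\,t_0^{-3/2}\ge1 .
$$
All constants below are independent of $(t_0,x_0)$. The equation $\cL\phi=2\Lambda\phi$ has a positive decreasing solution on $\R$; see \cite[\S4.6]{IM}. We have $\phi'<0$, since a critical point would be a strict local minimum. The function $\tau=-(2\Lambda)^{-1}\log\phi$ satisfies
\begin{equation}\label{tau}
\tau'>0,\qquad\cL\tau=\Lambda a\tau'^2-1 .
\end{equation}

\begin{Lemma}\label{ric}
We have $\Lambda\tau'(x_0)\le C(\sqrt\Lambda+\ell)$, and $\tau'\ge c\Lambda^{-1/2}$ on $[0,1]$.
\end{Lemma}

\begin{proof}
The positive function $q=\tau'$ solves $q'=2\Lambda q^2-\frac2a(1+bq)$ on $\R$. On $[x_0,x_0+1]$ we have $b\le C\ell$. So there is $C'\ge1$ such that $q'\ge\Lambda q^2$ on this interval whenever $\Lambda q\ge C'(\sqrt\Lambda+\ell)$. If the latter inequality held at $x_0$, then $q$ would blow up before $x_0+1$.

On $[0,2]$, by \eqref{loc}, there is a small $c>0$ such that $q'\le-c$ whenever $q\le c\Lambda^{-1/2}$. If $q(x)<c\Lambda^{-1/2}$ at some $x\in[0,1]$, then $q$ would vanish before $x+1$.
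\end{proof}

\begin{Lemma}\label{kk}
There are a constant $H\ge2$ and a $C^{1,2}$-function $k(t,y)$ on $(0,t_0]\times[0,\infty)$ such that
\begin{gather}
H(\ell+y)t^{-3/2}\le k\le2H(\ell+y)t^{-3/2},\qquad\partial_yk\ge0,\label{k1}\\
(\partial_t-\cL)k+\tfrac12ak^3\tau'^2>0 .\label{k2}
\end{gather}
\end{Lemma}

\begin{proof}
For constants $N,H$ to be chosen, set $n=\ell+y$ and
$$
v(t,y)=\frac{Nn\,\tau'(y)}t,\qquad\zeta(t,y)=n+\int_0^y\frac{v(t,z)}{1+v(t,z)}dz,\qquad k=H\zeta t^{-3/2}.
$$
Then $n\le\zeta\le2n$, and \eqref{k1} holds. Also $\partial_t\zeta\ge-n/t$. From \eqref{tau} we compute
$$
\cL\zeta=b+\frac a{2n}\,\frac v{(1+v)^2}+b\,\frac{v^2}{(1+v)^2}+\frac{Nn}t\,\frac{\Lambda a\tau'^2-1}{(1+v)^2}.
$$
By \eqref{loc}, the sum of the first three terms is at most $Cn$. Since $\Lambda t^2\le n^2$, we have $\Lambda\tau'^2\le v^2/N^2$. Furthermore,
$$
\frac{t^{3/2}}H\,ak^3\tau'^2\ge\frac nt\,\frac{H^2}{N^2}\,av^2 .
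$$
Thus, with a constant $C_1$ independent of $N$ and $H$, the left side of \eqref{k2} is at least
$$
\frac{Hn}{t^{5/2}}\Big[-C_1+\frac N{(1+v)^2}+\Big(\frac{H^2}{2N^2}-\frac1N\Big)av^2\Big].
$$
Take $N=8C_1$, and then $H\ge2$ so large that $\big(\frac{H^2}{2N^2}-\frac1N\big)\nu>C_1$. Considering separately $v\le1$ and $v>1$, we see that the bracket is positive.
\end{proof}

\subsection{Proof of Theorem \ref{one}(i)}

Let $\varphi\in C_b(\R)$, $\|\varphi\|_\infty\le1$ and $u=P_t\varphi$. For $0<t\le t_0$ and $0\le y\le x$ define
$$
\varrho=\tau(x)-\tau(y),\qquad z=k(t,y)\varrho,\qquad\Phi=C_2(1-e^{-z}),
$$
where $C_2\ge4$ is fixed in Step 2.

\smallskip
{\it Step 1. $\Phi$ is a strict supersolution where $0<z\le1$.} Write $k_y=\partial_yk$. By \eqref{tau},
\begin{align*}
C_2^{-1}e^z(\partial_t-\cL_x-\cL_y)\Phi={}&\varrho\,(\partial_t-\cL)k+a(x)\tau'(x)^2k\big(\tfrac12k-\Lambda\big)\\
&+a(y)\Big[k_y\tau'(y)+\Lambda k\tau'(y)^2+\tfrac12\big(k_y\varrho-k\tau'(y)\big)^2\Big].
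\end{align*}
The second term is nonnegative, because $k\ge2\Lambda$. The bracket is at least
$$
k_y\tau'(y)(1-z)+\tfrac12k^2\tau'(y)^2\ge\tfrac12\varrho\,k^3\tau'(y)^2 .
$$
By \eqref{k2}, the whole expression is positive.

\smallskip
{\it Step 2. The boundary $y=0$.} Here Lemma \ref{ric} and \eqref{k1} give
$$
z\ge c\,\ell t^{-3/2}\Lambda^{-1/2}\min(x,1)\ge c\,t^{-1/2}\min(x,1).
$$
By Corollary \ref{cor}(i) and the bound $|u|\le1$,
$$
|u(t,x)-u(t,0)|\le C\min\big\{1,\,t^{-1/2}\min(x,1)\big\}.
$$
So we can fix $C_2$ such that $|u(t,x)-u(t,0)|\le\Phi(t,x,0)$.

\smallskip
{\it Step 3. Conclusion.} For $\eta>0$ let
$$
\Psi=u(t,x)-u(t,y)-\Phi-\eta e^{Lt}(2+x^2+y^2).
$$
By (H1), $e^{Lt}(2+x^2+y^2)$ is a supersolution for $\partial_t-\cL_x-\cL_y$. Suppose that $\Psi$ is positive somewhere. As in the proof of Theorem \ref{main}, it then attains a positive maximum at a point with $t>0$, $y<x$ and $z<1$. By Step 2, $y>0$ at this point. This contradicts Step 1.

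Let $\eta\to0$, and repeat the argument with $-u$. We obtain $|u(t,x)-u(t,y)|\le\Phi$, and hence
$$
G(t_0,x_0)\le C_2k(t_0,x_0)\tau'(x_0)\le C\Lambda\tau'(x_0)\le C(\sqrt\Lambda+\ell).
$$
This is \eqref{34}. Combining it with Corollary \ref{cor}(i) and writing $\ell=1+|x|$, we get
$$
\sqrt t\,G(t,x)\le C\ell+C\min\big\{\sqrt{tV(x)},\ \ell^{1/2}t^{-1/4}\big\}\le C\big(\ell+\ell^{1/3}V^{1/6}(x)\big).
$$
In the last step we used $\min\{A,B\}\le A^{1/3}B^{2/3}$. \qed

\subsection{A counterexample to smaller weights}

For numbers $M\ge k>0$ and for $z>0$ put
$$
\beta(z)=\Big(\frac1{k^2z}+\frac1M\Big)^{-1},\qquad\chi(z)=\frac{\log z}{k^2}+\frac zM,
$$
so that $\beta\chi'=1$.

\begin{Lemma}\label{clock}
Let $N>4$, and let $dZ=\beta(Z)ds+dW$ with $Z(0)=z_0\ge N/k$. Denote by $T$ the hitting time of $4/k$. Then $\P(T<\infty)\le64/N$, and for every $t>0$
$$
\E\big|\chi(Z(t\wedge T))-\chi(z_0)-t\wedge T\big|\le\frac4{\sqrt N\,k^2}+\frac{\sqrt t}M .
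$$
\end{Lemma}

\begin{proof}
Let $F(z)=\frac1{2k^2z^2}+\frac1{Mz}$. Then $\beta F'=-z^{-2}$, and $\frac12F''\le\frac12z^{-2}$ for $z\ge4/k$. Moreover $F(z_0)\le2/N$ and $F(4/k)\ge1/32$. It\^o's formula gives
$$
\P(T<\infty)\le\frac{64}N,\qquad\E\int_0^TZ^{-2}ds\le\frac4N .
$$
The remaining assertion follows from the It\^o isometry and the identity
$$
d\chi(Z)=ds-\frac{ds}{2k^2Z^2}+\Big(\frac1{k^2Z}+\frac1M\Big)dW.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}(ii)]
Fix $N$ and $\eps$ such that $64/N+4/\sqrt N+\sqrt\eps\le1/10$. Let $R$ range over the sufficiently large powers of $2$. For each $R$ we shall choose $M\ge k$, with $k\to\infty$ as $R\to\infty$. Define
$$
\beta_R(z)=\vartheta(kz-1)\,\vartheta(2-20z/R)\,\beta(z)\quad(z>0),\qquad\beta_R(z)=0\quad(z\le0).
$$
This function is supported in $[0,R/10]$ and equals $\beta$ on $[2/k,R/20]$. It satisfies $0\le\beta_R\le M$ and
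\begin{equation}\label{der}
|\beta_R'|\le Ck^2\ \text{ on }[0,1],\qquad|\beta_R'|\le\frac{M^2}{k^2}+\frac{CM}R\ \text{ on }[1,\infty).
\end{equation}
If $z_0\le1$, $t\le1$ and $Mt\le R/100$, then $Z(s)\le1+R/100+W(s)$ for $s\le t\wedge T$. So $Z$ stays below $R/20$ up to time $t\wedge T$ with probability tending to $1$ as $R\to\infty$. Below, $\delta\le1/100$ is a small constant independent of $R$.

\smallskip
{\it Case 1: $\gamma<1$ or $c_0\ge2$.} Here $w_1(x)$ is of order $x^{1/3}V^{1/6}(x)$ as $x\to\infty$. Take
$$
k^2=\delta V(R),\qquad M=R^{1/3}k^{4/3},\qquad t=\frac{\eps M^2}{k^4},\qquad b(x)=-\sum_R\beta_R(R-x).
$$
Then $Mt=\eps R\le R/100$. By \eqref{Vfacts}, $t=\eps(R/k^2)^{2/3}\le1$ for large $R$. Since $xb(x)\le0$, condition (H1) holds.

On $[R-1,R]$, condition (H2) follows from \eqref{der} and \eqref{Vfacts} if $\delta$ is small. On $[9R/10,R-1]$, the same two estimates give $|b'|\le CV^{2/3}(R)$. On this interval $V\ge V^{5/6}(R)$ for large $R$, because
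$$
\frac{\log V(9R/10)}{\log V(R)}\to(9/10)^{2-2\gamma}\ge9/10 .
$$
So (H2) holds everywhere.

The process $R-X$ has the law of $Z$ until it leaves $[4/k,R/20]$. Let $N/k\le z_0\le1$. By Lemma \ref{clock} and Markov's inequality, for large $R$ we have
$$
|\chi(R-X(t,R-z_0))-\chi(z_0)-t|\le k^{-2}
$$
with probability at least $4/5$. Apply this to $z_0=N/k$ and $z_0=e^3N/k$. The two values of $\chi(z_0)$ differ by at least $3k^{-2}$. Hence the two laws of $X(t)$ give mass at least $4/5$ to two disjoint intervals.

Let $\varphi$ be the difference of the indicator functions of these intervals. The values of $P_t\varphi$ at the two starting points differ by at least $1$. So $G(t,x_R)\ge k/(e^3N)$ at some $x_R\in[R-1,R]$. Since $\sqrt t\,k=\sqrt\eps\,(Rk)^{1/3}$, we conclude that $\sqrt t\,G(t,x_R)\ge c\,w_1(x_R)$.

\smallskip
{\it Case 2: $\gamma=1$ and $c_0<2$.} Here $w_1(x)$ is of order $x$. Take
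$$
k=M=\delta R,\qquad t=1,\qquad b(x)=\sum_R\big(\beta_R(x-R)-\beta_R(R-x)\big).
$$
Then $|b(x)|\le C|x|$, so (H1) holds. For small $\delta$, condition (H2) follows from \eqref{der} and \eqref{Vfacts}.

By Lemma \ref{clock}, the solutions starting at $R\pm N/k$ stay on their own side of $R$ up to time $1$ with probability at least $4/5$. Taking $\varphi(x)={\rm sgn}(x-R)$, we obtain $G(1,x_R)\ge k/(2N)\ge c\,w_1(x_R)$ at some $x_R\in[R-1,R+1]$.
\end{proof}

\end{document}
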